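\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf The optimal thin-shell constant for unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We determine the asymptotically best constant in the variance conjecture for unit balls of
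unitarily invariant norms on real, complex or quaternionic square matrices, and on their
self-adjoint subspaces. The constant is $1/2$, and both the operator norm and the nuclear norm
attain it. For log-concave measures with the same symmetries it is $9/2$. We also show that the
thin-shell constant of the $p$-Schatten ball tends to $2(1/p-1/2)^2$ for every
$p\in[1,\infty]$. Finally, for the operator norm we pass from the Euclidean norm to arbitrary test
functions: the Poincar\'e constant of its unit ball is asymptotic to $1.1414\ldots$ times the
largest eigenvalue of the covariance matrix, a number given by an equation in Bessel functions.
\end{abstract}

\section{Introduction}

For a centred random vector $Y$ in a Euclidean space of dimension $d$, set
\[
\sigma_Y^2:=d\,\frac{\Var\bigl(\|Y\|_2^2\bigr)}{\bigl(\E\|Y\|_2^2\bigr)^2},
\]
and write $\sigma_K^2$ when $Y$ is uniform on a convex body $K$. The variance (or thin-shell)
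conjecture \cite{ABP,BoK} asked for an absolute bound on this quantity when $Y$ is isotropic and
log-concave. It is a special case of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS}.
The latter compares the Poincar\'e constant $C_P(K)$, the least $C$ such that
$\Var_K(f)\ls C\,\E_K\|\nabla f\|_2^2$ for all Lipschitz $f$, with the largest eigenvalue
$s_{\max}[\Cov(K)]$ of the covariance matrix.

Both conjectures are now theorems. The first was proved by Klartag and Lehec \cite{KL}, and
Chen and Klartag \cite{CK} then found the optimal constants: in isotropic position,
$\sigma_Y^2\ls 8$ and $\sigma_K^2\ls 4$, the extremal body being the simplex. For the second we
refer to Bizeul, Klartag and Lehec \cite{BKL}, and to Balasubramanian and Kasiviswanathan
\cite{BaKa}, who obtain $C_P(K)\ls 25\,s_{\max}[\Cov(K)]$. For a given class of bodies, what remains
to be found is therefore the true value of the constants.

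We consider this question for matrices. Let $\F$ be $\R$, $\mathbb C$ or $\mathbb H$, and let
$E$ be either ${\cal M}_n(\F)$ (the \emph{full case}) or its subspace of self-adjoint matrices,
with the Hilbert--Schmidt norm $\|\cdot\|_2$. Put $d=\dim_\R E$. We call a convex body or a
density on $E$ \emph{invariant} if it depends only on the singular values. The invariant convex
bodies are thus the unit balls in $E$ of the unitarily invariant norms. We write $K_{p,E}$ for
the unit ball of the $p$-Schatten norm, and $B_E=K_{\infty,E}$ for that of the operator norm.

Following joint work with Radke \cite{RV}, Vritsiou \cite{V} proved that $\sigma_{B_E}^2$ is bounded
above and below in all six cases, by evaluating Selberg-type integrals; her expansions give
$\sigma_{B_E}^2\to 1/2$. Our main result says that, asymptotically, no other invariant norm has a
larger constant.

\begin{theorem}\label{thm:main}
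For each of the six choices of $E$,
\[
\lim_{n\to\infty}\ \sup_K\ \sigma_K^2=\frac12
\qquad\text{and}\qquad
\lim_{n\to\infty}\ \sup_Y\ \sigma_Y^2=\frac92,
\]
where $K$ ranges over all invariant convex bodies in $E$, and $Y$ over all random matrices in $E$
with an invariant log-concave density.
\end{theorem}

The operator norm is not the only extremiser. The next result shows that the nuclear norm is
another one.

\begin{theorem}\label{thm:schatten}
For each of the six choices of $E$ and every $p\in[1,\infty]$,
\[
\lim_{n\to\infty}\sigma^2_{K_{p,E}}=2\Bigl(\frac1p-\frac12\Bigr)^2 .
\]
\end{theorem}

This formula is due to Dadoun, Fradelizi, Gu\'edon and Zitt \cite{DFGZ} for self-adjoint matrices
and $3<p<\infty$. The central limit theorem of Dworaczek Guera, Memin and Pain \cite{DMP} covers
$p\gs2$, again for self-adjoint matrices. The case $p=\infty$ is that of \cite{RV,V}. To the best of
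our knowledge the remaining cases are new, and for a general invariant norm nothing better than the
bounds valid for all convex bodies was available.

For the operator norm itself we strengthen the theorem of \cite{V} to a Poincar\'e inequality with
the asymptotically optimal constant. Below, $J_\nu$ is the Bessel function of the first kind.

\begin{theorem}\label{thm:poincare}
Let $z_*=0.21902\ldots$ be the unique solution in $(0,1/4)$ of
\begin{equation}\label{eq:bessel}
(1-4z)\,J_{-z}(z)=4z\,J_{1-z}(z).
\end{equation}
For each of the six choices of $E$ we have $s_{\max}[\Cov(B_E)]\sim n/(2d)$ and
\[
\lim_{n\to\infty}\frac{C_P(B_E)}{s_{\max}[\Cov(B_E)]}=\frac1{4z_*}=1.1414\ldots
\]
\end{theorem}

\begin{remark}
All three statements are asymptotic, and we obtain no rate of convergence. The bound $1/2$ does not
hold for fixed $n$: the formulas in \cite[Section 5]{V} give $\sigma_{B_E}^2=2n^2/(4n^2-1)$ for
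$E={\cal M}_n(\mathbb C)$. We do not determine the optimal Poincar\'e constant for other
invariant norms.
\end{remark}

As in \cite{RV,V}, we start by passing to the distribution of the spectrum. For a general norm there
is no exact formula to use, and we rely instead on the log-concavity of this distribution on the
cone of ordered spectra (see \cite{ChL} for earlier uses of this fact). The Brascamp--Lieb inequality
then leads, in the limit, to the quadratic form
\begin{equation}\label{eq:form}
\cE_\mu(\psi):=\iint(\partial\psi)^2\,d\mu\,d\mu,
\qquad \partial\psi(s,t):=\frac{\psi(s)-\psi(t)}{s-t},
\end{equation}
where $\mu$ is a limiting spectral distribution. We show that the logarithmic potential of every
such $\mu$ is convex on its support, and that this forces the sharp inequality
\begin{equation}\label{eq:98}
\Bigl(\int s\,\psi(s)\,d\mu(s)\Bigr)^2\ls\frac98\Bigl(\int s^2\,d\mu(s)\Bigr)^2\cE_\mu(\psi).
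\end{equation}
The constants in Theorem \ref{thm:main} are $4\cdot\frac98$ and $4\cdot\frac98-4$.

The form \eqref{eq:form} is the one in the free Poincar\'e inequality of Voiculescu and Biane
\cite{Bi}; see Diez \cite{Di} for recent bounds on the free Poincar\'e constant under convexity
assumptions. In the language of \cite{CFM}, \eqref{eq:98} bounds a free Stein discrepancy. It is
also a free analogue of the $H^{-1}$ estimates behind \cite{Kl,KL,CK}. Our use of Chebyshev
polynomials is in the spirit of Ledoux and Popescu \cite{LP}.

Section \ref{sec:prelim} collects the tools we need. Theorems \ref{thm:main}, \ref{thm:schatten}
and \ref{thm:poincare} are proved in Sections \ref{sec:main}, \ref{sec:schatten} and
\ref{sec:poincare} respectively.

\section{Preliminaries and background results}\label{sec:prelim}

We set $\beta=\dim_\R\F$ and assume $n\gs2$. Constants $C,c>0$ may change from line to line, but
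depend neither on $n$ nor on the body. For $x\in\R^n$ we write $M_k=M_k(x)=\frac1n\sum_i|x_i|^k$.

\subsection{Reduction to the spectrum}

By the \emph{spectrum} $x$ of $T\in E$ we mean its decreasingly ordered eigenvalues in the
self-adjoint case, and its singular values in the full case. Thus $\|T\|_2^2=nM_2(x)$. Let $\cR$ be
the following list of $d-n$ linear forms on $\R^n$.
\begin{itemize}
\item Self-adjoint case: $x_i-x_j$ for $i<j$, each repeated $\beta$ times.
\item Full case: $x_i\pm x_j$ for $i<j$, each repeated $\beta$ times, and $x_i$, repeated $\beta-1$
times.
\end{itemize}
Let $W=\{x_1>\dots>x_n\}$, with the further condition $x_n>0$ in the full case, and put
\[
w(x)=\prod_{\alpha\in\cR}\alpha(x),\qquad
Q_x(v)=\sum_{\alpha\in\cR}\frac{\alpha(v)^2}{\alpha(x)^2}.
\]
Then $Q_x$ is the Hessian of $-\log w$ on $W$. If $T$ has an invariant density $g$, its spectrum has
density proportional to $w(x)g(\diag x)$ on $W$ \cite[Propositions 4.1.1 and 4.1.3]{AGZ}. For
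symmetric integrands we may equally use $|w(x)|g(\diag x)$ on $\R^n$. We identify an invariant body
$K$ with $\{x:\diag x\in K\}$. This is the unit ball of a norm $\|\cdot\|_K$ on $\R^n$ which is
unchanged by signed permutations.

If $Y$ has density proportional to $\exp(-c\|\cdot\|_K^p)$, then $Y$ is distributed as $\rho X$, where
$X$ is uniform on $K$ and $c\rho^p$ is an independent Gamma variable of shape $1+d/p$. Since
$\E\rho^4/(\E\rho^2)^2=1+4/(pd)+O(d^{-2})$, we get
\begin{equation}\label{eq:radial}
\sigma_Y^2=\bigl(1+O(1/d)\bigr)\,\sigma_K^2+\frac4p+O(1/d).
\end{equation}

\subsection{Difference quotients and the Brascamp--Lieb inequality}

For $x\in W$ let $L_x$ be the uniform probability measure on the points $x_i$ in the self-adjoint
case, and on the points $\pm x_i$ in the full case. Put $\bar x=\int s\,dL_x$. We regard $v\in\R^n$
as the function $x_i\mapsto v_i$, extended to an odd function in the full case. Let
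$\tau_v(s,t)=\partial v(s,t)$ if $s$ and $t$ come from different indices, and $\tau_v(s,t)=0$
otherwise. Direct computation gives, for $u,v\in\R^n$,
\begin{equation}\label{eq:discrete}
\frac{Q_x(v)}d\gs\frac n{n+1}\iint\tau_v^2\,dL_xdL_x,\qquad
\Cov_{L_x}(u,v)=\frac{\kappa_n}2\iint\bigl(u(s)-u(t)\bigr)(s-t)\,\tau_v\,dL_xdL_x,
\end{equation}
where $\kappa_n=1$ in the self-adjoint case and $\kappa_n=n/(n-1)$ in the full case. Also, if $\psi$
is an odd polynomial and $\psi(x)=(\psi(x_i))_i$, then for some $k$
\begin{equation}\label{eq:poly}
Q_x(\psi(x))/d=\cE_{L_x}(\psi)+O_\psi\bigl((1+M_k)/n\bigr).
\end{equation}

The Brascamp--Lieb inequality \cite{BL} states that, under a log-concave density whose negative
logarithm has Hessian at least $H(x)$, one has
$\Var f\ls\E\sup_v\langle\nabla f,v\rangle^2/H(x)(v,v)$. Here $0/0=0$; non-smooth potentials and
degenerate $H$ are reached by the usual approximation. Suppose that $x$ has density proportional to
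$we^{-\Phi}$ on $W$, where $\Phi$ is convex with Hessian at least $\frac dn\diag(\theta(x_i))$ for an
even function $\theta\gs0$. Taking $f=M_2-\bar x^2$, for which
$\langle\nabla f,v\rangle=2\Cov_{L_x}(s,v)$, we obtain
\begin{equation}\label{eq:BL}
d\,\Var(M_2-\bar x^2)\ls4\,\E\,S_\theta(x),\qquad
S_\theta(x):=\sup_v\frac{\Cov_{L_x}(s,v)^2}{Q_x(v)/d+\int\theta v^2\,dL_x}.
\end{equation}
By \eqref{eq:discrete} and the Cauchy--Schwarz inequality, $S_\theta\ls S_0\ls CM_4$.

\begin{lemma}\label{lem:limit}
Let $x^{(n)}\in W$ have bounded $M_6$, and suppose that $L_n=L_{x^{(n)}}$ converges weakly to a
compactly supported measure $\mu$ without atoms. Let $v_n\in\R^n$ satisfy $\int v_n\,dL_n=0$ and
$Q_{x^{(n)}}(v_n)\ls d$. Then there is $\psi\in L^2(\mu)$ such that, along a subsequence,
\[
\cE_\mu(\psi)\ls\liminf Q_{x^{(n)}}(v_n)/d\qquad\text{and}\qquad
\int\phi\,v_n\,dL_n\to\int\phi\,\psi\,d\mu
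\]
for every continuous $\phi$ of at most linear growth.
\end{lemma}

\begin{proof}
By \eqref{eq:discrete}, $\tau_{v_n}$ is bounded in $L^2(L_n\otimes L_n)$. Along a subsequence the
measures $\tau_{v_n}L_n\otimes L_n$ therefore converge weakly to $\tau\,\mu\otimes\mu$, where $\tau$
is symmetric and $\|\tau\|_2^2\ls\liminf Q_{x^{(n)}}(v_n)/d$. The bound on $M_6$ extends the
convergence to test functions of quadratic growth. The relation
\[
(s-t)\tau(s,t)+(t-r)\tau(t,r)+(r-s)\tau(r,s)=0
\]
holds for $\tau_{v_n}$ outside a set of $L_n^{\otimes3}$-measure $O(1/n)$. By the $L^2$ bound it holds
for $\tau$ almost everywhere. Integrating in $r$ gives $\tau=\partial\psi$, with
$\psi(s)=\int(s-t)\tau(s,t)\,d\mu(t)$. Now let $n\to\infty$ in the second formula of
\eqref{eq:discrete} with $u=\phi$. In the full case $v_n$ and $\psi$ are odd, so that only odd $\phi$
need be considered.
\end{proof}

\subsection{Chebyshev polynomials and the half-Laplacian}

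Let $\omega$ be the semicircle law $\frac2\pi\sqrt{1-s^2}\,ds$ on $[-1,1]$, and let
$\langle\cdot,\cdot\rangle$ denote the scalar product of $L^2(\omega)$. The Chebyshev polynomials of
the second kind ${\sf U}_k$ form an orthonormal basis. Define $N$ by $N{\sf U}_k=(k+1){\sf U}_k$; in
particular $Ns=2s$. From $\partial{\sf U}_k=2\sum_{i+j=k-1}{\sf U}_i\otimes{\sf U}_j$ we get, for
polynomials $f,g$,
\begin{equation}\label{eq:OU}
\cE_\omega(f,g)=4\langle(N-1)f,g\rangle .
\end{equation}
For $s=\cos a$, $t=\cos b$ and $\varsigma=\sin a\sin b$ with $a,b\in(0,\pi)$, the kernel of $N^{-1}$
with respect to $\omega$ is
\begin{equation}\label{eq:kernel}
k(s,t)=\frac1\varsigma\sum_{j\gs1}\frac{\sin ja\,\sin jb}j
=\frac1{2\varsigma}\operatorname{artanh}\frac{\varsigma}{1-st}\ \gs\ \frac1{2(1-st)}.
\end{equation}
We shall also use the following identity, valid for arbitrary functions and checked by expanding:
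\begin{equation}\label{eq:gs}
P(s)P(t)\,\partial\psi\,\partial\phi=\partial(\psi P)\,\partial(\phi P)-\partial(\psi\phi P)\,\partial P .
\end{equation}

Write $u_\mu(s)=\int\log|s-t|\,d\mu(t)$ and $\Sigma(\mu)=\int u_\mu\,d\mu$. Let
$\Lambda f(s)=\frac1\pi\,{\rm p.v.}\!\int\frac{f(s)-f(t)}{(s-t)^2}\,dt$ be the half-Laplacian. If $\mu$
has a smooth compactly supported density, then $\Lambda$ maps this density to $u_\mu''/\pi$. Let
$P$ be a polynomial, and let $f=P\sqrt{1-s^2}$ on $[-1,1]$ and $f=0$ elsewhere. The Hilbert
transform of $\sqrt{1-s^2}\,{\sf U}_{k-1}$ on $(-1,1)$ is the Chebyshev polynomial of the first kind
${\sf T}_k$. It follows that $\Lambda f$ is an integrable function, with
\begin{equation}\label{eq:half}
\Lambda f=NP\ \text{ on }(-1,1),\qquad
\Lambda f(s)=-\frac1\pi\int\frac{f(t)}{(s-t)^2}\,dt\ \text{ for }|s|>1 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

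\subsection{A priori estimates}

Call an invariant body $K$ \emph{normalised} if $\|(1,\dots,1)\|_K=1$. Then
$M_1(x)\ls\|x\|_K\ls\max_i|x_i|$. Call $x\in K\cap W$ \emph{nearly extremal} if
$w(x)\gs e^{-n^{3/2}}w^*$, where $w^*=\sup_{K\cap W}w$. The integration by parts below is of the kind
used for Schatten norms in \cite{GP,RV}, and the comparison with $w^*$ goes back to Saint Raymond
\cite{SR}.

\begin{lemma}\label{lem:apriori}
Let $x$ be the spectrum of a uniform random matrix in a normalised body $K$. Then, uniformly in $K$:
\begin{itemize}
\item[\rm(a)] $\E M_k\ls C_k$ for every $k\gs1$;
\item[\rm(b)] $d\,\E\bar x^4\to0$;
\item[\rm(c)] $x$ is nearly extremal with probability tending to $1$;
\item[\rm(d)] $w^*\gs e^{-Cd}$, and $\E M_2\gs c$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Phi=\|\cdot\|_K$. It suffices to work with the density proportional to $|w|e^{-d\Phi}$ on
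$\R^n$, whose radial factor satisfies $\E\rho^k\gs1$. Let $k$ be odd and $Z=(x_i^k)_i$. Integration by
parts gives
\[
d\,\E\langle Z,\nabla\Phi\rangle
=\E\Bigl[\operatorname{div}Z+\sum_{\alpha\in\cR}\frac{\alpha(Z)}{\alpha(x)}\Bigr]\ls2kd\,\E M_{k-1}.
\]
By convexity and symmetry, $x_i\partial_i\Phi\gs0$, and the numbers $|\partial_i\Phi|$ are ordered
like the $|x_i|$. Chebyshev's sum inequality with weights $|x_i|$ and Euler's identity then give
$\langle Z,\nabla\Phi\rangle\gs\Phi\,M_k/M_1\gs M_k$. By H\"older's inequality,
$\E M_k\ls(2k)^k$. The other values of $k$ follow.

(b) Only the self-adjoint case needs proof. We use unordered coordinates. Put
\[
A(z)=\prod_j\frac{z+x_j}{z-x_j}=1+\sum_i\frac{2x_iA_i}{z-x_i},\qquad
A_i=\prod_{j\ne i}\frac{x_i+x_j}{x_i-x_j}.
\]
Changing the sign of $x_i$ preserves $K$ and multiplies $|w|$ by $|A_i|^\beta$. Hence
$\E|A_i|^\beta=1$, and $D:=1+2\sum_i|A_i|$ satisfies $\E D\ls3n$. Let $r=\max_i|x_i|$. On the circle
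$|z|=2r$ we have $|A|\ls D$. Since $A(-z)=1/A(z)$, also $\bigl|\log|A|\bigr|\ls\log D$ there. Now
$\log A(z)=2n\bar x/z+O(z^{-3})$ is holomorphic for $|z|>r$, and taking the first Fourier coefficient
on the circle gives $n|\bar x|\ls2r\log D$. We have $\E r^8\ls Cn$ by (a), and
$\E\log^8D\ls C\log^8n$ by Markov's inequality. Thus $d\,\E\bar x^4\ls Cn^{-3/2}\log^4n$.

(c) Let $x^*$ maximise $w$ on the closure of $K\cap W$. The set $(1-\frac1n)x^*+\frac1n(K\cap W)$
is contained in $K\cap W$, and on it $w\gs(1-\frac1n)^dw^*$. So the probability of not being nearly
extremal is at most $e^{-n^{3/2}}n^n(1-\frac1n)^{-d}$, which tends to $0$.

(d) Evaluating $w$ at equally spaced points of $(0,1]$ gives $w^*\gs e^{-Cd}$. By the
arithmetic-geometric mean inequality, $w^{2/(d-n)}\ls4M_2$. Now apply (c).
\end{proof}

\subsection{The limiting spectral distributions}

We call a symmetric probability measure $\mu$ \emph{admissible} if its support is a compact
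interval on which $u_\mu$ is finite and convex. Such a measure has no atoms.

\begin{proposition}\label{prop:admissible}
Let $x^{(n)}$ be nearly extremal in normalised bodies $K_n$, and suppose that $L_n=L_{x^{(n)}}$
converges weakly to $\mu$. Then $\mu$ is admissible.
\end{proposition}

\begin{proof}
Since $M_1\ls1$, we have $\int|s|\,d\mu\ls1$. Replacing $\log|s-t|$ by $\max\{\log|s-t|,-A\}$ and
letting first $n$ and then $A$ tend to infinity, we find
\begin{equation}\label{eq:usc}
\limsup d^{-1}\log w(x^{(n)})\ls\Sigma(\mu).
\end{equation}
In particular $\Sigma(\mu)$ is finite, by Lemma \ref{lem:apriori}(d).

Write $\nu\preceq\mu$ if $\int\phi\,d\nu\ls\int\phi\,d\mu$ for all even convex $\phi$. By the
Hardy--Littlewood--P\'olya theorem this means $h_\nu\ls h_\mu$ on $[0,1]$, where $h_\mu(a)$ is the
integral over $[0,a]$ of the decreasing rearrangement of $|s|$ with respect to $\mu$. Recall also
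that if $h_{L_z}\ls h_{L_x}$, then $z$ lies in the convex hull of the signed permutations of $x$.

\smallskip
\emph{Step 1: $\Sigma(\nu)\ls\Sigma(\mu)$ for every symmetric probability measure $\nu\preceq\mu$.}
We may assume that $\Sigma(\nu)$ is finite. After conditioning $\nu$ on a large interval, we may also
assume that $r=\max\operatorname{supp}\nu$ is finite. Let $z^{(n)}$ be an ordered independent sample
of size $n$ from $\nu$; in the full case replace each $z_i$ by $|z_i|+1/n$ before ordering. By the law
of large numbers for U-statistics, almost surely $L_{z^{(n)}}\to\nu$ and
$\liminf d^{-1}\log w(z^{(n)})\gs\Sigma(\nu)$.

Fix $\gamma<1$, and choose $a_0>0$ with $h_\nu(a_0)>\gamma ra_0$. We have $h_{L_{z^{(n)}}}\to h_\nu$
and $h_{L_n}\gs h_\mu-o(1)$, both uniformly. So for large $n$ we get
$\gamma h_{L_{z^{(n)}}}\ls h_{L_n}$ on $[a_0,1]$. The same holds on $[0,a_0]$, since there, by
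concavity,
\[
h_{L_n}(a)\gs a\,h_{L_n}(a_0)/a_0\gs\gamma(r+1/n)\,a .
\]
Hence $\gamma z^{(n)}\in K_n$. Near extremality and \eqref{eq:usc} give
$\Sigma(\nu)+\log\gamma\ls\Sigma(\mu)$, and we let $\gamma\to1$.

Since $\Sigma$ is strictly concave \cite[Lemma 2.6.2]{AGZ}, applying Step 1 to the symmetrisation of
$\mu$ shows that $\mu$ is symmetric.

\smallskip
\emph{Step 2: convexity.} Let $a<b$ lie in the support of $\mu$, and let
$[z-\delta,z+\delta]\subset(a,b)$. Condition $\mu$ on small neighbourhoods of $a$ and of $b$, and let
$\mu'$ be the convex combination of these two measures that has barycentre $z$. Let $\nu'$ be
uniform on $[z-\delta,z+\delta]$. Comparing a convex $\phi$ with its chord over this interval shows
that $\int\phi\,d\nu'\ls\int\phi\,d\mu'$. So if $\eta$ is the symmetrisation of $\nu'-\mu'$, then
$\mu+\eps\eta$ is a probability measure and $\mu+\eps\eta\preceq\mu$ for small $\eps>0$.
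Differentiating at $\eps=0$ in Step 1 yields $\int u_\mu\,d\nu'\ls\int u_\mu\,d\mu'$.

Shrink the two neighbourhoods, using the upper semicontinuity of $u_\mu$. Then let $\delta\to0$,
using Fatou's lemma and the bound $\int\log|s-t|\,d\nu'(s)\gs\log|z-t|-1$. We find that $u_\mu(a)$
and $u_\mu(b)$ are finite, and that
\[
u_\mu(z)\ls\frac{b-z}{b-a}\,u_\mu(a)+\frac{z-a}{b-a}\,u_\mu(b).
\]
If $(a,b)$ were a gap in the support, strict concavity of the logarithm would give the strict reverse
inequality. So the support is an interval, and $u_\mu$ is finite and convex on it. This interval
cannot be $\R$. Indeed, $u_\mu(s)\ls\log(1+|s|)$ would then force $u_\mu$ to be constant, whereas its
average over $[-A,A]$ is at least $\log A-1$.
\end{proof}

\subsection{The sharp inequality for admissible measures}

Inequality \eqref{eq:98} is unaffected by dilations. Throughout this subsection $\mu$ is an
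admissible measure with support $[-1,1]$.

\begin{lemma}\label{lem:m}
{\rm(i)} There is a symmetric probability measure $m$ on $[-1,1]$ such that
$\int P\,dm=\int NP\,d\mu$ for all polynomials $P$. Moreover $m\gs\frac12u_\mu''\,\omega$ on $(-1,1)$,
where $u_\mu''$ is understood as a measure.

{\rm(ii)} For every interval $I\subset[-1,1]$ with centre $a$,
$\ |I|^2\int_{I^c}(t-a)^{-2}\,d\mu(t)\ls8\mu(I)$.
\end{lemma}

\begin{proof}
Let $\mu_\eps$ be obtained by mollifying $\mu$ at scale $\eps$ and then dilating by $1/(1-\eps)$. Its
potential is smooth, and convex on $[-1,1]$. Let $P\gs0$ on $[-1,1]$, and let $f$ be as in
\eqref{eq:half}. Since $\Lambda f\ls0$ outside $[-1,1]$,
\[
\int_{[-1,1]}NP\,d\mu_\eps\gs\int\Lambda f\,d\mu_\eps=\frac1\pi\int f\,u_{\mu_\eps}''\,ds .
\]
Letting $\eps\to0$ gives $\int NP\,d\mu\gs\frac12\int Pu_\mu''\,d\omega\gs0$. As $N1=1$, this proves (i).
For (ii) take $P=1$, in which case $\Lambda f=1$ on $(-1,1)$ and, by Jensen's inequality,
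$\Lambda f(s)\ls-1/(2s^2)$ outside. Transport $f$ affinely to $I$, and use
$\int\Lambda f\,d\mu_\eps\gs0$ in the same way.
\end{proof}

\begin{lemma}\label{lem:density}
If $\psi\in L^2(\mu)$ and $\cE_\mu(\psi)<\infty$, then there are polynomials $\psi_j$ with
$\psi_j\to\psi$ in $L^2(\mu)$ and $\cE_\mu(\psi_j-\psi)\to0$.
\end{lemma}

\begin{proof}
Cut $[-1,1]$ into consecutive intervals $I_i$ of equal length $h$, and put $\mu_i=\mu(I_i)$. By Lemma
\ref{lem:m}(ii),
\begin{equation}\label{eq:poisson}
\sum_{j\ne i}\mu_j\,|i-j|^{-2}\ls C\mu_i .
\end{equation}
In particular neighbouring intervals have comparable masses. Let $c_i$ be the $\mu$-average of $\psi$
on $I_i$, and let $\delta_i=\sum_{|j-i|=1}|c_i-c_j|$. Let $\psi^h$ interpolate linearly the values
$c_i$ at the midpoints, and be constant on the two outer half-intervals. On $I_i\times I_j$ we have
$|\partial\psi^h|\ls C(|c_i-c_j|+\delta_i+\delta_j)/(h(1+|i-j|))$, while by Jensen's inequality
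\[
\frac{\mu_i\mu_j(c_i-c_j)^2}{h^2(1+|i-j|)^2}\ls\iint_{I_i\times I_j}(\partial\psi)^2\,d\mu\,d\mu .
\]
With \eqref{eq:poisson}, these bounds give
\[
\cE_\mu(\psi^h)\ls C\cE_\mu(\psi)+Ch^{-2}\sum_i\mu_i^2\delta_i^2\ls C\cE_\mu(\psi).
\]
The maps $\psi\mapsto\psi^h$ are uniformly bounded on $L^2(\mu)$ and converge to the identity on
continuous functions, so $\psi^h\to\psi$ in $L^2(\mu)$. Hence $\partial\psi^h\to\partial\psi$ weakly in
$L^2(\mu\otimes\mu)$, and Mazur's lemma gives Lipschitz approximants of $\psi$. Finally, the Bernstein
polynomials of a Lipschitz function converge to it uniformly and have bounded Lipschitz constants.
They converge in $\cE_\mu$ by dominated convergence, because $\mu$ has no atoms.
\end{proof}

\begin{proposition}\label{prop:98}
Inequality \eqref{eq:98} holds for every admissible $\mu$ and every $\psi\in L^2(\mu)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:density} we may take $\psi$ to be a polynomial. Both sides are then polynomials in
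finitely many moments of $\mu$, hence of $m$. By weak approximation we may therefore assume that
$m=R\,\omega$ and $\mu=P\omega$, where $R$ is an even polynomial, non-negative on $[-1,1]$, and
$P=N^{-1}R$.

By \eqref{eq:gs} and \eqref{eq:OU},
$\frac14\cE_\mu(\psi)=\langle N(\psi P),\psi P\rangle-\langle\psi^2P,R\rangle$. Put
$g=\psi P-N^{-1}(\psi R)$. Completing the square, we obtain
\begin{align*}
\cE_\mu(\psi)&=4\langle Ng,g\rangle+4\langle\psi^2R,N^{-1}R\rangle-4\langle\psi R,N^{-1}(\psi R)\rangle\\
&=4\langle Ng,g\rangle+2\iint\bigl(\psi(s)-\psi(t)\bigr)^2k(s,t)\,dm\,dm .
\end{align*}
So \eqref{eq:kernel} gives $\cE_\mu(\psi)\gs A+B$, where
\[
A=4\langle Ng,g\rangle,\qquad B=\iint\frac{(\psi(s)-\psi(t))^2}{1-st}\,dm\,dm .
\]
On the other hand, since $N^{-1}s=s/2$ and $m$ is symmetric,
\[
\int s\psi\,d\mu=\langle s,g\rangle+\frac12\int s\psi\,dm
=\langle s,g\rangle+\frac14\iint(s-t)\bigl(\psi(s)-\psi(t)\bigr)\,dm\,dm .
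\]
Let $q=\int s^2\,dm$. We have $\langle s,N^{-1}s\rangle=\frac18$ and
$\iint(s-t)^2(1-st)\,dm\,dm=2q(1+q)$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\int s\psi\,d\mu\Bigr)^2\ls\biggl(\sqrt{\frac A{32}}+\sqrt{\frac{q(1+q)B}8}\,\biggr)^2
\ls\frac{(1+2q)^2}{32}\,(A+B).
\]
Finally $s^2=(1+{\sf U}_2)/4$, so $\int s^2\,d\mu=\frac14+\frac{4q-1}{12}=\frac{1+2q}6$. This gives
\eqref{eq:98}, because $36/32=9/8$.
\end{proof}

\subsection{Conclusion of the proof}

We claim that there are numbers $\eps_n\to0$ such that, for the uniform measure on any invariant
body,
\begin{equation}\label{eq:key}
\E S_0\ls\Bigl(\frac98+\eps_n\Bigr)\E M_2^2,\qquad d\,\E\bar x^4\ls\eps_n\,\E M_2^2 .
\end{equation}
All the integrands are $4$-homogeneous, so we may consider only normalised bodies. The second
inequality follows from Lemma \ref{lem:apriori}(b),(d). For the first, note that $S_0\ls CM_4$ is
bounded in $L^2$. It is therefore enough to show that, for any sequence of normalised bodies $K_n$ and
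any $\delta>0$, the event $\{S_0>\frac98M_2^2+\delta\}$ has probability tending to $0$.

Suppose not. By Lemma \ref{lem:apriori}(a),(c), along a subsequence this event contains nearly
extremal points $x^{(n)}$ with bounded $M_6$. We may assume that $L_n=L_{x^{(n)}}\to\mu$, and $\mu$
is admissible by Proposition \ref{prop:admissible}. Choose $v_n$ with
\[
\int v_n\,dL_n=0,\qquad Q_{x^{(n)}}(v_n)=d,\qquad
\Bigl(\int sv_n\,dL_n\Bigr)^2>\frac98M_2(x^{(n)})^2+\delta .
\]
Lemma \ref{lem:limit} then produces a function $\psi$ which violates Proposition \ref{prop:98}. This
proves \eqref{eq:key}.

An invariant log-concave density is a mixture of the uniform densities on its superlevel sets, which
are invariant convex bodies. So \eqref{eq:key} holds for every $Y$ in the theorem. By \eqref{eq:BL}
with $\theta=0$ and the triangle inequality in $L^2$,
\[
d\,\Var(M_2)\ls\Bigl(\frac92+o(1)\Bigr)\E M_2^2
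=\Bigl(\frac92+o(1)\Bigr)\bigl((\E M_2)^2+\Var(M_2)\bigr).
\]
Thus $\sigma_Y^2\ls\frac92+o(1)$, uniformly in $Y$. Applying this to the density proportional to
$e^{-\|\cdot\|_K}$ and using \eqref{eq:radial} with $p=1$, we get $\sigma_K^2\ls\frac12+o(1)$,
uniformly in $K$. Both bounds are attained in the limit by the operator norm, by \cite{V} and
\eqref{eq:radial}. They are also attained by the nuclear norm, as the next section shows. \qed

\section{The exact thin-shell constant of the Schatten balls}\label{sec:schatten}

Here we prove Theorem \ref{thm:schatten}. The case $p=\infty$ can be read off from
\cite[Section 3]{V}, so fix $1\ls p<\infty$. From now on constants may depend on $p$. Let
\[
V(s)=c_p|s|^p,\qquad c_p=\frac{\sqrt\pi\,\Gamma(p/2)}{\Gamma((p+1)/2)},
\]
and let $Y$ have density proportional to $\exp(-d\int V\,dL_x)$. Its radial factor with respect to the
normalised Schatten ball has bounded moments, so Lemma \ref{lem:apriori}(a),(b) hold for $Y$.

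It is known that $L_x$ converges in probability to the Ullman distribution $\mu$, and that
$2u_\mu-V$ is constant on $[-1,1]$; see \cite{KPT}, \cite[Section 4]{DFGZ} and
\cite[Section IV.5]{ST}. Its density is $\frac p\pi\int_{|s|}^1t^{p-1}(t^2-s^2)^{-1/2}\,dt$, and
$\int s^2\,d\mu=\frac p{2(p+2)}$. We will show that
\begin{equation}\label{eq:eighth}
d\,\Var(M_2)\to\frac18 .
\end{equation}
Then $\sigma_Y^2\to\frac{(p+2)^2}{2p^2}$, and subtracting $4/p$ according to \eqref{eq:radial} gives
the theorem.

\medskip\noindent\emph{The optimal test function.}
The substitution $t^2=s^2+r^2(1-s^2)$ shows that $\mu=P\omega$, where
\[
P(s)=\frac p2\int_0^1\bigl(s^2+r^2(1-s^2)\bigr)^{p/2-1}\,dr .
\]
It follows that $\frac12\ls P(s)\ls C(1+|\log|s||)$ and $|sP'(s)|\ls|p-2|P(s)$. Hence
$\psi_0:=s/(8P)$ is odd and Lipschitz, and $\partial P$ is integrable on $[-1,1]^2$.

The measure $\mu$ is admissible, and Lemma \ref{lem:m} gives $m\gs\frac14V''\omega$. Integration by
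parts shows that the right-hand side has mass $1$, so equality holds. (For $p=1$ this reads
$m=\delta_0$.) In the rest of the section $V''$ denotes the pointwise derivative, which is $0$ for
$p=1$, and we put
\[
\cB(\psi,\phi)=\cE_\mu(\psi,\phi)+\int V''\psi\phi\,d\mu,\qquad \cB(\psi)=\cB(\psi,\psi).
\]

Formula \eqref{eq:OU} remains true when $f$ is a polynomial and $g,\partial g$ are merely integrable.
To see this, remove the strip $|s-t|<\eps$ and symmetrise: the inner integrals
$\int_{|s-t|>\eps}\frac{\partial f(s,t)}{s-t}\,d\omega(t)$ are uniformly bounded, and their limit is
identified by taking $g$ polynomial. So \eqref{eq:gs} gives, for every polynomial $\psi$,
\[
8\,\cE_\mu(\psi,\psi_0)=\cE_\omega(s,\psi P)-\cE_\omega(s\psi,P)
=8\int s\psi\,d\mu-4\int s\psi\,dm .
\]
Since $\frac12\int s\psi\,dm=\int V''\psi\psi_0\,d\mu$, this says that
$\cB(\psi,\psi_0)=\int s\psi\,d\mu$. The function $V''\psi_0$ is bounded, so by Lemma
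\ref{lem:density} the identity extends to all $\psi\in L^2(\mu)$ with $\cE_\mu(\psi)<\infty$. Therefore
\begin{equation}\label{eq:32}
\cB(\psi_0)=\int s\psi_0\,d\mu=\frac1{32},\qquad
\Bigl(\int s\psi\,d\mu\Bigr)^2\ls\frac1{32}\,\cB(\psi).
\end{equation}

\noindent\emph{Upper bound in \eqref{eq:eighth}.}
We use \eqref{eq:BL} with $\theta=V''$ (truncated first, if $1<p<2$). Since
$S_{V''}\ls CM_4$ and $d\,\E\bar x^4\to0$, it suffices, as in the previous section, to show that
$\limsup S_{V''}(x^{(n)})\ls\frac1{32}$ whenever $L_n\to\mu$ and $M_6$ is bounded.

Let $Q_{x^{(n)}}(v_n)/d+\int V''v_n^2\,dL_n\ls1$, let $a_n=\int v_n\,dL_n$, and apply Lemma
\ref{lem:limit} to $v_n-a_n$. If $p=1$ we may assume that $a_n=0$. If $p>1$ then the $a_n$ are bounded
along the subsequence. Indeed, take a compactly supported continuous $\phi$ with $0\ls\phi\ls V''$ and
$\int\phi\,d\mu>0$; both $\int\phi v_n\,dL_n$ and $\int\phi(v_n-a_n)\,dL_n$ are bounded. In either case,
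along a further subsequence, $v_nL_n\to\psi\mu$ and $\Cov_{L_n}(s,v_n)\to\int s\psi\,d\mu$ for some
$\psi\in L^2(\mu)$. By lower semicontinuity $\cB(\psi)\ls1$, and \eqref{eq:32} applies.

\medskip\noindent\emph{Lower bound in \eqref{eq:eighth}.}
Write the symmetrised density of the spectrum as $e^{-\Psi}$ on $\R^n$. For an odd polynomial $\psi$
let $Z=\psi(x)$ and $\Gamma=\langle\nabla\Psi,Z\rangle-\operatorname{div}Z$. The function $\Gamma$ is
locally Lipschitz and of polynomial growth: the ratios $\alpha(Z)/\alpha(x)$ are polynomials, and
$V'\psi$ is locally Lipschitz because $\psi(0)=0$. Integration by parts gives $\E\Gamma=0$,
\[
\E[\Gamma M_2]=2\,\E\int s\psi\,dL_x,\qquad
\E\Gamma^2=\E\Bigl[Q_x(Z)+d\int V''\psi^2\,dL_x+\sum_i\psi'(x_i)^2\Bigr].
\]
By \eqref{eq:poly}, $\E\Gamma^2/d\to\cB(\psi)$. The Cauchy--Schwarz inequality now yields
\[
\liminf d\,\Var(M_2)\gs4\Bigl(\int s\psi\,d\mu\Bigr)^2\Big/\cB(\psi).
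\]
Let $\psi$ run through the Bernstein polynomials of $\psi_0$, which are odd and uniformly Lipschitz.
By dominated convergence and \eqref{eq:32}, the right-hand side tends to $1/8$. \qed

\section{The Poincar\'e constant of $B_E$}\label{sec:poincare}

Here we prove Theorem \ref{thm:poincare}. Expectations refer to the uniform measure on $B_E$, and
$\lambda=1/C_P(B_E)$ is the first non-zero Neumann eigenvalue. We denote by $\mu$ the arcsine law on
$[-1,1]$. It is admissible, as its potential is constant there. It is also the unique maximiser of
$\Sigma$ on $[-1,1]$. So Lemma \ref{lem:apriori}(c), \eqref{eq:usc} and the sampling argument in
Proposition \ref{prop:admissible} give the classical fact that $L_x\to\mu$ in probability. In
particular $\E\|T\|_2^2\sim n/2$.

\begin{lemma}\label{lem:arcsine}
For all $\psi\in L^2(\mu)$ we have $\cE_\mu(\psi)\gs8z_*\Var_\mu(\psi)$, and the constant cannot be
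improved even for odd polynomials.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:density} we may take a polynomial $\psi=\sum a_k{\sf T}_k$. Put $e_0=1$, $e_i=2$ for
$i\gs1$, and $B_l=a_{l+1}+a_{l+3}+\cdots$. The generating function
$G_r=\sum e_k{\sf T}_kr^k=(1-r^2)/(1-2rs+r^2)$ satisfies
$\partial G_r=\frac{2r}{1-r^2}\,G_r\otimes G_r$. Hence
$\partial\psi=\sum_{i,j}e_ie_jB_{i+j}{\sf T}_i\otimes{\sf T}_j$, and
\[
\cE_\mu(\psi)=B_0^2+4\sum_{l\gs1}lB_l^2,\qquad
\Var_\mu(\psi)=\frac12\sum_{l\gs0}(B_l-B_{l+2})^2 .
\]
The even and odd parts of $\psi$ decouple. For even $\psi$ only odd $l$ occur, and
$\Var_\mu(\psi)\ls B_1^2+2\sum_{l\gs3}B_l^2\ls\cE_\mu(\psi)/4$, which suffices. For odd $\psi$ put
$b_j=(-1)^jB_{2j}$. The inequality $\cE_\mu(\psi)\gs8z\Var_\mu(\psi)$ becomes
\begin{equation}\label{eq:seq}
z\sum_{j\gs0}(b_j+b_{j+1})^2\ls\frac14b_0^2+2\sum_{j\gs1}jb_j^2 .
\end{equation}
For $0\ls z\ls1/4$, the two sides of \eqref{eq:bessel} are in opposite order at the two endpoints, so
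there is a root $z\in(0,1/4)$. The numbers $y_j=J_{j-z}(z)$, $j\gs0$, are positive, as their power
series show, and they decay faster than any exponential. The Bessel recurrence and \eqref{eq:bessel}
read
\[
z(y_{j-1}+2y_j+y_{j+1})=2jy_j\quad(j\gs1),\qquad z(y_0+y_1)=y_0/4 .
\]
Summing the inequalities $2b_jb_{j+1}\ls\frac{y_{j+1}}{y_j}b_j^2+\frac{y_j}{y_{j+1}}b_{j+1}^2$ now
gives \eqref{eq:seq}. Truncations of $(y_j)$ show that it is sharp. This also proves that the root is
unique.
\end{proof}

\begin{lemma}\label{lem:jacobi}
If $h\in H^1(B_E)$ depends only on the spectrum, then
$\E\|\nabla h\|_2^2\gs(2-o(1))\frac dn\Var(h)$, where the $o(1)$ does not depend on $h$.
\end{lemma}

\begin{proof}
By density and averaging, we may take $h$ to be a symmetric polynomial in $x$, even in each variable
in the full case. We use the multivariate Jacobi operator (see \cite{BF})
\[
{\cal J}h=-|w|^{-1}\sum_i\partial_i\bigl(|w|(1-x_i^2)\partial_ih\bigr).
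\]
It is symmetric, it preserves these polynomials, and
$\E[h{\cal J}h]=\E\sum_i(1-x_i^2)(\partial_ih)^2\ls\E\|\nabla h\|_2^2$. It is triangular in the basis
of symmetrised monomials $x^\kappa$, $\kappa_1\gs\kappa_2\gs\cdots$, ordered by degree and then
lexicographically. Each form $x_i\pm x_j$ in $\cR$, $i<j$, contributes $\kappa_i$ to the diagonal entry
at $x^\kappa$, and the other contributions are non-negative. For $\kappa\ne0$ this entry is therefore at
least $\beta(n-1)$ in the self-adjoint case. In the full case, where $\kappa_1\gs2$, it is at least
$4\beta(n-1)$. Both numbers are at least $(2-o(1))d/n$.
\end{proof}

Let $G$ be the group of maps $T\mapsto UTU^*$ in the self-adjoint case, with $U$ unitary over $\F$. In
the full case let it be generated by the maps $T\mapsto UTU'$ and, if $\F=\mathbb C$, by entrywise
conjugation. It acts irreducibly on ${\cal M}_n(\F)$, and on the traceless self-adjoint matrices. So
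$\Cov(B_E)$ is scalar on these spaces. By Lemma \ref{lem:jacobi} applied to $\Tr T/\sqrt n$, the
remaining eigenvalue in the self-adjoint case is at most $(1+o(1))n/(2d)$. Hence
$s_{\max}[\Cov(B_E)]\sim n/(2d)$, and it remains to prove that
\begin{equation}\label{eq:gap}
\lambda\sim8z_*\,d/n .
\end{equation}

Let $F:B_E\to E$ be $G$-equivariant and smooth in the interior. For $x\in W$, the matrix $F(\diag x)$
is fixed by the stabiliser of $\diag x$, so it is a real diagonal matrix $\diag f(x)$. The orthogonal
complement of the real diagonal matrices has an orthonormal basis $(e_\alpha)_{\alpha\in\cR}$ such
that, for each $\alpha$, some one-parameter subgroup of $G$ moves every $\diag x$ with initial velocity
$\alpha(x)e_\alpha$. (This is the computation that produces the Jacobian $w$.) Equivariance gives
$\alpha(x)\,DF\,e_\alpha=\alpha(f)\,e_\alpha$. Thus, in Hilbert--Schmidt norms,
\begin{equation}\label{eq:DF}
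\|DF\|_2^2=\|Df\|_2^2+Q_x(f).
\end{equation}

The next lemma adapts an argument of Klartag \cite{Kl}; see also \cite{BarK}.

\begin{lemma}\label{lem:equivariant}
There is a non-zero equivariant map $F:B_E\to E$ all of whose coordinates belong to the Neumann
eigenspace ${\cal H}$ of $\lambda$.
\end{lemma}

\begin{proof}
On a convex domain, Neumann eigenfunctions lie in $H^2$ and satisfy
$\E\|\nabla^2\varphi\|_2^2\ls\E(\Delta\varphi)^2$ \cite[Section 3.2.1]{Gr}. Suppose that
$\E\nabla\varphi=0$ for all $\varphi\in{\cal H}$. Then
\[
\lambda\,\E\|\nabla\varphi\|_2^2\ls\E\|\nabla^2\varphi\|_2^2\ls\lambda^2\,\E\varphi^2
=\lambda\,\E\|\nabla\varphi\|_2^2 .
\]
So equality holds in the Poincar\'e inequality for each $\partial_i\varphi$, and ${\cal H}$ is closed
under differentiation. Since $\lambda\,\E[\varphi P]=\sum_i\E[\partial_i\varphi\,\partial_iP]$, induction
on the degree shows that ${\cal H}$ is orthogonal to every polynomial $P$, which is absurd. Hence, for
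an orthonormal basis $(\varphi_k)$ of ${\cal H}$, the map $F=\sum_k\varphi_k\,\E\nabla\varphi_k$ is
non-zero. It does not depend on the basis, so it is equivariant.
\end{proof}

\noindent\emph{Upper bound in \eqref{eq:gap}.}
For an odd polynomial $\psi=\sum c_ks^{2k+1}$, the map $F(T)=\sum c_kT(T^*T)^k$ is equivariant and has
mean zero. Apply the Poincar\'e inequality to its coordinates. By \eqref{eq:DF} and \eqref{eq:poly},
\[
\limsup\frac nd\,\lambda\ls\frac{\cE_\mu(\psi)}{\Var_\mu(\psi)} .
\]
By Lemma \ref{lem:arcsine}, the infimum of the right-hand side is $8z_*$.

\medskip\noindent\emph{Lower bound in \eqref{eq:gap}.}
Fix $0<\gamma<8z_*$, and note that $\gamma<2$. Let $\Omega$ be the event that
$Q_x(v)\gs\gamma\frac dn\|v\|_2^2$ for all $v$ with $\int v\,dL_x=0$. We claim that
$\pi_n:=\mathbb P(\Omega^c)\to0$.

Otherwise, along a subsequence, there are $x^{(n)}\in[-1,1]^n$ with $L_n\to\mu$, and $v_n$ of mean
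zero, such that $Q_{x^{(n)}}(v_n)\ls d$ and $\int v_n^2\,dL_n\gs1/\gamma$. Let $\psi$ be given by Lemma
\ref{lem:limit}. Cut $[-1,1]$ into intervals $I$ of length $\eps$, with $0$ as an endpoint. For large $n$
each of them has $L_n(I)\gs\eps/4$. Writing $v_{n,I}$ for the average of $v_n$ on $I$, we get
\[
\sum_I\int_I(v_n-v_{n,I})^2\,dL_n\ls\sum_I\frac{\eps^2}{2L_n(I)}\iint_{I\times I}\tau_{v_n}^2\,dL_ndL_n
\ls C\eps .
\]
By \eqref{eq:discrete}, $v_n$ is bounded in $L^2(L_n)$. So the $v_{n,I}$ converge to the
corresponding averages of $\psi$. Letting $\eps\to0$ gives $\Var_\mu(\psi)\gs1/\gamma$, while
$\cE_\mu(\psi)\ls1$. This contradicts Lemma \ref{lem:arcsine} and proves the claim.

Now take $F$ from Lemma \ref{lem:equivariant}. Suppose that we are in the self-adjoint case and that
$\Tr F\not\equiv0$. Then $\Tr F$ is an eigenfunction depending only on the spectrum, and Lemma
\ref{lem:jacobi} gives $\lambda\gs\gamma d/n$ for large $n$. In all other cases $\int f\,dL_x=0$. The
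function $h=\|F\|_2=\|f\|_2$ depends only on the spectrum, and $\|\nabla h\|_2\ls\|Df\|_2$. By
\eqref{eq:DF} and Lemma \ref{lem:jacobi}, for large $n$,
\[
\lambda\,\E h^2=\E\|DF\|_2^2\gs\gamma\,\frac dn\Bigl(\Var(h)+\E[h^2{\bf 1}_\Omega]\Bigr).
\]
Splitting $\E h$ over $\Omega$ and $\Omega^c$, the Cauchy--Schwarz inequality gives
$(\E h)^2\ls\E[h^2{\bf 1}_\Omega]+2\sqrt{\pi_n}\,\E h^2$. Hence
$\lambda\gs(1-2\sqrt{\pi_n})\,\gamma d/n$. Letting $\gamma\to8z_*$ completes the proof of
\eqref{eq:gap}, and of Theorem \ref{thm:poincare}. \qed

\end{document}
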